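\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{times}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\av}[1]{\langle #1\rangle}
\title{A short proof of the inviscid limit near a self-similar vortex collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We consider the two-dimensional Navier--Stokes flow issued from three point vortices that, without viscosity, would collapse self-similarly at $t=1$. T.~T.~Nguyen proved that, for each $0<\gamma<1$, its $L^1$ distance to a sum of Lamb--Oseen vortices is $O(\nu^{1-\gamma})$ until $t=1-\nu^\gamma$. We give a short proof of this theorem that uses no approximate solution and no linearization of the vorticity equation. Each vortex has at most the energy and the enstrophy of a Lamb--Oseen vortex. The energy identity then bounds the missing energy, which in turn controls the shape of the vortex. The proof yields the stronger bound $C\nu t/(1-t)$ for all $\nu>0$ and $0<t<1$.
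\end{abstract}
\tableofcontents

\section{Introduction}\label{sec:introduction}
Point vortices with circulations $\Gamma_k$ and positions $z_k(t)\in\R^2$
move according to the Helmholtz--Kirchhoff equations
\begin{equation}\label{eq:HK}
 \dot z_k=\sum_{j\ne k}\Gamma_jK(z_k-z_j),\qquad
 K(x)=\frac{x^\perp}{2\pi|x|^2},\qquad x^\perp=(-x_2,x_1).
\end{equation}
A small viscosity $\nu$ spreads each of them into a core of radius
$\sqrt{\nu t}$. Gallay \cite{Ga11} showed that, on a fixed time interval
without collisions, the vorticity is within $O(\nu t)$ in $L^1$ of a sum of
Lamb--Oseen vortices carried by \eqref{eq:HK}. His proof rests on an
asymptotic expansion of the cores. Nguyen \cite{Ng26b} recently replaced the
expansion by relative entropy, an adjoint equation, and a Gaussian
supersolution. In both works the constants depend on the time interval.

Three vortices can collide by shrinking self-similarly \cite{Ar10}, say at
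$t=1$. In that case Nguyen \cite{Ng26a} extended the approximation to
$t\le1-\nu^\gamma$ for every $0<\gamma<1$. Dolce and Tirotta \cite{DT26}
independently treated small $\gamma$. The proof in \cite{Ng26a} constructs
four correctors by inverting the linearized Euler operator. It then estimates
the remainder in an Arnold energy \cite{GS24,DoGa26} adapted to the deformed
cores, and it relies on Gallay's theorem for $t\le\frac12$.

The purpose of this paper is to prove the two main theorems of \cite{Ng26a}
without any of these tools. Besides the Cauchy theory at fixed viscosity,
the only result we quote is the logarithmic Sobolev inequality. We bound the
deformation of the cores but, unlike \cite{Ng26a}, do not compute it.

Our method is closest to Meyer's work \cite{Me25} on concentrated solutions
of the Euler equations. Meyer bounds the energy defect of each vortex
relative to its symmetric rearrangement, and exploits this bound through an
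extension of the stability estimates of Yan and Yao \cite{YY22}. We follow
this strategy, with the Gaussian in place of the rearrangement. The new
points are that viscosity acts on the resulting deficit with a favorable
sign, and that the stability estimate has a short direct proof.

\subsection{Setting and main results}
Writing $v^f=K*f$, we study the problem
\begin{equation}\label{eq:NS}
 \partial_t\omega^\nu+u^\nu\cdot\nabla\omega^\nu=\nu\Delta\omega^\nu,\qquad
 u^\nu=v^{\omega^\nu},\qquad
 \omega^\nu(0)=\sum_{k=1}^3\Gamma_k\delta_{z_k^0}.
\end{equation}
We denote the heat kernel and the Oseen profile by
\[
 G_a(\xi)=\frac1{4\pi a}e^{-|\xi|^2/(4a)}\quad(a>0),\qquad G=G_1.
\]

\begin{definition}[\cite{Ng26a}]\label{def:collapse}
Circulations $\Gamma_k$, distinct points $z_k^0\in\R^2$, and a number
$\beta\in\R$ form a normalized collapsing configuration if
$\mathcal F(z^0)=0$, where
\begin{equation}\label{eq:F}
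 \mathcal F_k(Z)=\frac12Z_k-\beta Z_k^\perp+\sum_{j\ne k}\Gamma_jK(Z_k-Z_j),
 \qquad k=1,2,3.
\end{equation}
\end{definition}
If $\mathfrak R_\theta$ is the rotation by the angle $\theta$, the
corresponding solution of \eqref{eq:HK} is
\[
 z_k(t)=\sqrt{1-t}\,\mathfrak R_{\beta s}z_k^0,\qquad s=-\log(1-t).
\]
The circulations are necessarily nonzero; see Proposition~\ref{prop:geometry}.
The solution of \eqref{eq:NS} splits as $\omega^\nu=\sum_k\omega_k^\nu$, with
\begin{equation}\label{eq:components}
 \partial_t\omega_k^\nu+u^\nu\cdot\nabla\omega_k^\nu=\nu\Delta\omega_k^\nu,
 \qquad\omega_k^\nu(0)=\Gamma_k\delta_{z_k^0}.
\end{equation}

\begin{theorem}\label{thm:main}
For each normalized collapsing configuration there is a constant $C$ such
that, for all $\nu>0$ and $0<t<1$,
\begin{equation}\label{eq:main}
 \left\|\omega^\nu(t)-\sum_{k=1}^3\frac{\Gamma_k}{\nu t}
 G\!\left(\frac{\cdot-z_k(t)}{\sqrt{\nu t}}\right)\right\|_{L^1(\R^2)}
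 \le C\frac{\nu t}{1-t}.
\end{equation}
In particular, for $0<\gamma<1$ and $0<\nu<1$, the left side is at most
$C\nu^{1-\gamma}$ on $0<t\le1-\nu^\gamma$.
\end{theorem}

The same argument locates the centers of the components.

\begin{theorem}\label{thm:centers}
There are $C,\delta_*>0$, depending only on the configuration, such that
\begin{equation}\label{eq:main-centers}
 \max_k\left|\frac1{\Gamma_k}\int_{\R^2}x\,\omega_k^\nu(t,x)\dd x-z_k(t)\right|
 \le C\frac{\nu^2t^2}{(1-t)^{\frac32}}
 \qquad\text{if }0<\nu t\le\delta_*(1-t).
\end{equation}
In particular, if $0<\gamma<1$ and $\nu^{1-\gamma}\le\delta_*$, this holds on
$0<t\le1-\nu^\gamma$, where the right side is at most $C\nu^{2-\frac32\gamma}$.
\end{theorem}

The last assertions of these theorems are Theorems~1.3 and~1.4 of
\cite{Ng26a}. Estimate \eqref{eq:main} gives convergence whenever
$(1-t)/\nu\to\infty$, that is, for as long as the cores are small compared
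with their mutual distances.

\subsection{Idea of the proof}

\paragraph{Collapse coordinates.}
As in \cite{Ng26a}, we work in the time $s$ and in a frame where the triangle
is at rest. There the $k$th vortex has a center $z_k^0+h_k$, a width
$\sqrt\delta$ with $\delta=\nu t/(1-t)$, and a centered profile $w_k$. We
show that $\|w_k-G\|_{L^1}\lesssim\delta$ and $|h|\lesssim\delta^2$ by a
bootstrap on $|h|$ and on the sixth moments of the profiles. A bootstrap of
this type appears in \cite{Ng26b}.

\paragraph{Energy deficit.}
Carlen and Loss \cite{CL95} proved that a divergence-free drift cannot make
the $L^p$ norms of a diffusing Dirac mass exceed those of the heat kernel.
Related comparisons with the Gaussian are used in \cite{GGL05,Ng26b}. By
switching off the drift at the time of observation, we find that $w_k$ has at
most the energy of $G$. In Section~\ref{sec:deficit}, we show that the
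deficit $D_k$ controls $\|\av\xi^2(w_k-G)\|_{L^1}^2$ and the tails of $w_k$.

\paragraph{Energy and center estimates.}
Since $\|w_k\|_{L^2}\le\|G\|_{L^2}$, a vortex dissipates no more energy than a
Lamb--Oseen vortex does. Up to a negligible overlap, the total deficit
$\mathcal D=\sum_k\Gamma_k^2D_k$ is therefore bounded by the change in the
interaction energy. This gives
$\mathcal D\lesssim|h|+\delta\sqrt{\mathcal D}+\delta^2$. Together with the
equation for $h$, it leads to $\mathcal D+|h|\lesssim\delta^2$.

\paragraph{Sixth moments.}
The deficit controls the sixth moment on $|\xi|\lesssim\delta^{-\frac14}$.
Beyond this radius we use one test function. Near $z_k^0$ it is built from
Meyer's distance \cite{Me25}, whose level curves are point-vortex streamlines.
Near the other vortices it is constant, like the weights of \cite{Ga11,Ng26a}.

\paragraph{Notation.}
We set $\av\xi=(1+|\xi|^2)^{\frac12}$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\R^2)}$.
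Integrals without a domain are over $\R^2$. The constants $c$, $C$, and those
implicit in $\lesssim$ depend only on the configuration. Constants that may
also depend on $\nu$ are written $C_\nu$, and serve only to take limits at
the initial time.

\section{Point-vortex collapse and its linearization}\label{sec:geometry}
The following facts are known \cite{Ar10,Ng26a}. We include a brief proof.

\begin{proposition}\label{prop:geometry}
A normalized collapsing configuration satisfies $\Gamma_k\ne0$ for all $k$ and
\begin{equation}\label{eq:circulations}
 \sum_{j<k}\Gamma_j\Gamma_k=0.
\end{equation}
The eigenvalues of $\mathscr A=D\mathcal F(z^0)$ are
$0,0,1,1,\frac12\pm i\beta$. Hence, for some $C_1\ge1$,
\begin{equation}\label{eq:semigroup}
 \|e^{s\mathscr A}\|\le C_1e^{\frac54s},\qquad s\ge0.
\end{equation}
\end{proposition}
\begin{proof}
If, say, $\Gamma_3=0$, then
$(\mathcal F_1(z^0)-\mathcal F_2(z^0))\cdot(z_1^0-z_2^0)=\frac12|z_1^0-z_2^0|^2\ne0$,
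a contradiction. We now identify $\R^2$ with $\C$, so that
$K(z)=i/(2\pi\bar z)$, and put $\mu=\frac12-i\beta$. Symmetrizing in $j$ and
$k$ gives
\begin{equation}\label{eq:invariants}
 \sum_k\Gamma_k\mathcal F_k(Z)=\mu\sum_k\Gamma_kZ_k,\qquad
 \sum_k\Gamma_k\bar Z_k\mathcal F_k(Z)
 =\mu\sum_k\Gamma_k|Z_k|^2+\frac i{2\pi}\sum_{j<k}\Gamma_j\Gamma_k.
\end{equation}
At $Z=z^0$, we obtain $\sum_k\Gamma_kz_k^0=0$, $\sum_k\Gamma_k|z_k^0|^2=0$, and
\eqref{eq:circulations}.

Let $\mathbf1=(1,1,1)$ and $\mathcal U=\C z^0\oplus\C\mathbf1$, a space of real
dimension four. For $a,b\in\C$ with $a\ne0$, we have
$\mathcal F(az^0+b\mathbf1)=\mu(a-1/\bar a)z^0+\mu b\mathbf1$.
Differentiating at $(a,b)=(1,0)$, we obtain
\[
 \mathscr A(az^0+b\mathbf1)=2\mu(\operatorname{Re}a)z^0+\mu b\mathbf1.
\]
Thus $\mathcal U$ is invariant, with eigenvalues $0,1,\frac12\pm i\beta$.
Since $\operatorname{div}K=0$, the trace of $\mathscr A$ is $3$, so the map
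induced on the real plane $\C^3/\mathcal U$ has trace $1$. The nonzero
real-linear form $\ell(h)=\operatorname{Re}\sum_k\Gamma_k\bar z_k^0h_k$
vanishes on $\mathcal U$. Differentiating the real part of the second identity
in \eqref{eq:invariants} at $z^0$ gives $\ell\circ\mathscr A=\ell$. The
induced map therefore has the eigenvalue $1$, and its other eigenvalue is $0$.
\end{proof}

\section{Collapse coordinates and reduction}\label{sec:coordinates}
\subsection{The solution at fixed viscosity}
We use the following facts from the Cauchy theory of Gallagher and Gallay
\cite[Sections~3 and~4]{GG05}, which are also recalled in
\cite[Section~2]{Ga11}. For each $\nu>0$, problem \eqref{eq:NS} has a unique
solution in $C((0,\infty);L^1\cap L^\infty)$ that is bounded in $L^1$. For
$t>0$, each $\omega_k^\nu/\Gamma_k$ is a smooth probability density, and
$\widetilde w_k(t,\xi)=\frac{\nu t}{\Gamma_k}\omega_k^\nu(t,z_k^0+\sqrt{\nu t}\,\xi)$
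satisfies
\begin{equation}\label{eq:Cauchy}
 0<\widetilde w_k(t,\xi)\le C_\nu e^{-|\xi|^2/5},\qquad
 \lim_{t\to0}\|\widetilde w_k(t)-G\|_1=0.
\end{equation}
Neither statement is uniform in $\nu$. By parabolic regularity, the
derivatives of $\omega_k^\nu$ also have Gaussian decay, locally uniformly in
$t>0$. This justifies the integrations by parts below.

\subsection{Centers and profiles}
We set
\[
 X=\frac{\mathfrak R_{-\beta s}x}{\sqrt{1-t}},\qquad
 \omega_k^\nu(t,x)=\frac{\Gamma_k}{1-t}\rho_k(s,X),\qquad
 W=\sum_k\Gamma_k\rho_k.
\]
By the chain rule, the probability densities $\rho_k$ solve
\begin{equation}\label{eq:rho}
 \partial_s\rho_k+\operatorname{div}(B\rho_k)=\nu\Delta\rho_k,\qquad
 B=v^W+\frac X2-\beta X^\perp.
\end{equation}
The parameters $\delta=\frac{\nu t}{1-t}=\nu(e^s-1)$ and
$\eta=\frac\nu\delta=\frac{\mathrm d}{\mathrm ds}\log t$ satisfy
\begin{equation}\label{eq:delta}
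 \delta'=\delta+\nu=(1+\eta)\delta,\qquad
 \delta(\sigma)\le e^{-(s-\sigma)}\delta(s)\quad\text{for }0\le\sigma\le s.
\end{equation}
The centers, their displacements, and the profiles are
\[
 Z_k=\int X\rho_k\dd X,\qquad h_k=Z_k-z_k^0,\qquad
 w_k(s,\xi)=\delta\,\rho_k(s,Z_k+\sqrt\delta\,\xi).
\]
Each $w_k$ is a probability density with $\int\xi w_k=0$. Equivalently,
$w_k(s,\xi)=\widetilde w_k(t,c_k+\mathfrak R_{\beta s}\xi)$ with
$c_k=\int\xi\widetilde w_k$. By \eqref{eq:Cauchy}, $c_k\to0$ as $t\to0$, and
for every $n\ge0$,
\begin{equation}\label{eq:initial}
 h(s)\to0,\qquad\av\xi^n(w_k(s)-G)\to0\ \text{ in }L^1\cap L^2,
 \qquad\text{as }s\to0.
\end{equation}
With $h(0)=0$ and $w_k(0)=G$, the displacement $h$ and all moments of $w_k$
are continuous on $[0,\infty)$.

\subsection{Reduction and bootstrap assumptions}
Let $g_k=w_k-G(\cdot+h_k/\sqrt\delta)$. Then, for $p=1,2$,
\begin{equation}\label{eq:g}
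 \rho_k(X)-G_\delta(X-z_k^0)=\frac1\delta g_k\!\left(\frac{X-Z_k}{\sqrt\delta}\right),
 \qquad\|g_k\|_p\lesssim\|w_k-G\|_p+\frac{|h|}{\sqrt\delta}.
\end{equation}
The changes of variables preserve $L^1$ norms, so
\begin{equation}\label{eq:reduction}
 \Bigl\|\omega^\nu(t)-\sum_k\Gamma_kG_{\nu t}(\cdot-z_k(t))\Bigr\|_1
 \le\sum_k|\Gamma_k|\,\|g_k\|_1.
\end{equation}

Let $d_*=\frac14\min_{j\ne k}|z_j^0-z_k^0|$, and note that $\int|\xi|^6G=384$.
In Sections~\ref{sec:energy} and~\ref{sec:moment}, we work on an interval
$[0,S]$ on which
\begin{equation}\label{eq:bootstrap}
 \delta\le\delta_*,\qquad|h|\le h_*,\qquad\max_k\int|\xi|^6w_k\dd\xi\le400.
\end{equation}
The numbers $h_*\in(0,d_*]$ and $\delta_*\in(0,1]$ will be chosen in this
order, and no other constant depends on them. Under \eqref{eq:bootstrap}, we
have $2d_*\le|Z_j-Z_k|\lesssim1$ for $j\ne k$.

\section{The energy deficit and its coercivity}\label{sec:deficit}
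We define the energy and the deficit of the $k$th vortex by
\[
 E(f)=-\frac1{4\pi}\iint\log|\xi-y|\,f(\xi)f(y)\dd\xi\dd y,\qquad
 D_k(s)=E(G)-E(w_k(s)).
\]
In this section, $k$ and $s>0$ are fixed, and we write $w=w_k(s)$ and $D=D_k(s)$.

\begin{proposition}\label{prop:coercivity}
We have $D\ge0$. If $\int|\xi|^6w\le400$, then, with absolute constants,
\begin{align}
 \|\av\xi^2(w-G)\|_1^2+\|w-G\|_2^2&\lesssim D,\label{eq:coercivity}\\
 \int_{|\xi|>R}w\dd\xi&\lesssim R^{-8}+D,\qquad R>0.\label{eq:tail}
\end{align}
\end{proposition}

\subsection{Comparison with the heat kernel}
The logarithmic Sobolev inequality of Gross \cite{Gr75} for the measure
$G_a\dd\xi$ can be written as follows: for every $a>0$ and every smooth
positive probability density $\varphi$ on $\R^2$ with finite second moment,
\begin{equation}\label{eq:LSI}
 \int\varphi\log\varphi-a\int\frac{|\nabla\varphi|^2}\varphi\le-2-\log(4\pi a).
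\end{equation}
The next lemma is a case of the smoothing estimate of Carlen and Loss
\cite{CL95}, and we reproduce their argument.

\begin{lemma}\label{lem:CL}
For $\sigma\ge0$ and $1<p\le\infty$, we have
$\|e^{\sigma\Delta}w\|_p\le\|e^{\sigma\Delta}G\|_p$. In particular,
\begin{equation}\label{eq:CL}
 w\le\frac1{4\pi},\qquad\|w\|_2^2\le\frac1{8\pi}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\varrho(\tau,\xi)=\frac{\nu t}{\Gamma_k}\omega_k^\nu(t\tau,\sqrt{\nu t}\,\xi)$
for $0<\tau\le1$, and $\varrho(\tau)=e^{(\tau-1)\Delta}\varrho(1)$ for $\tau>1$.
Then $\varrho(1)$ is the composition of $w$ with a rigid motion. On both
intervals, $\partial_\tau\varrho+V\cdot\nabla\varrho=\Delta\varrho$ for some
divergence-free $V$.

For $p<\infty$, we set $\alpha=\frac{1-1/p}{1+\sigma}$,
$q(\tau)=\frac1{1-\alpha\tau}$, and $\varphi=\varrho^q/\|\varrho\|_q^q$. Thus
$q(1+\sigma)=p$, $q'/q^2=\alpha$, and $(q-1)/q^2=\alpha\tau/q$. The drift does
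not contribute to the derivative of $\|\varrho\|_q$, so \eqref{eq:LSI} with
$a=\tau/q$ gives
\[
 \frac{\mathrm d}{\mathrm d\tau}\log\|\varrho\|_q
 =\alpha\left(\int\varphi\log\varphi-\frac\tau q\int\frac{|\nabla\varphi|^2}\varphi\right)
 \le-\alpha\left(2+\log\frac{4\pi\tau}q\right)
 =\frac{\mathrm d}{\mathrm d\tau}\log\|G_\tau\|_q.
\]
The last equality follows from $\|G_\tau\|_q=(4\pi\tau)^{-\alpha\tau}q^{-1/q}$.
As $\tau\to0$, this norm tends to $1$, and \eqref{eq:Cauchy} gives
$\|\varrho\|_q\le\|\varrho\|_\infty^{\alpha\tau}\le(C_\nu/\tau)^{\alpha\tau}\to1$.
Integrating over $(0,1+\sigma)$ proves the claim for finite $p$. We then let
$p\to\infty$.
\end{proof}

For $\tau>0$, we introduce the deficit associated with a Gaussian kernel,
\[
 \Phi(\tau)=\iint e^{-\tau|\xi-y|^2}\bigl\{G(\xi)G(y)-w(\xi)w(y)\bigr\}\dd\xi\dd y.
\]

\begin{lemma}\label{lem:Phi}
We have $\Phi\ge0$ and
$\displaystyle D=\frac1{8\pi}\int_0^\infty\Phi(\tau)\frac{\mathrm d\tau}\tau$.
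\end{lemma}
\begin{proof}
With $\sigma=\frac1{8\tau}$, we have $e^{-\tau|\cdot|^2}=8\pi\sigma\,G_\sigma*G_\sigma$.
Hence
\[
 \Phi(\tau)=8\pi\sigma\bigl(\|e^{\sigma\Delta}G\|_2^2-\|e^{\sigma\Delta}w\|_2^2\bigr)\ge0
\]
by Lemma~\ref{lem:CL}. The formula for $D$ follows from $\int w=\int G$ and
$-\log r^2=\int_0^\infty(e^{-\tau r^2}-e^{-\tau})\frac{\mathrm d\tau}\tau$.
For each $r$ the integrand has one sign, so Fubini's theorem applies.
\end{proof}

\subsection{Coercivity and tails}
\begin{proof}[Proof of Proposition~\ref{prop:coercivity}]
Lemma~\ref{lem:Phi} gives $D\ge0$. To prove \eqref{eq:coercivity}, we set
$f=w-G$ and $M=\|\av\xi^2f\|_1$. We take $0<\tau\le\frac1{16}$ and put
$\varepsilon=\frac{4\tau}{1+4\tau}\le\frac15$. Since
$e^{-\tau|\cdot|^2}*G=(1-\varepsilon)(4\pi G)^\varepsilon$, we have
\begin{equation}\label{eq:Phi-expansion}
 \Phi(\tau)=-2(1-\varepsilon)(4\pi)^\varepsilon\int G^\varepsilon f
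 -\iint e^{-\tau|\xi-y|^2}f(\xi)f(y)\dd\xi\dd y.
\end{equation}
We show that the first term dominates for small $\tau$.

Taylor's formula for $x\mapsto x^{1+\varepsilon}$ gives
\[
 w^{1+\varepsilon}-G^{1+\varepsilon}\ge(1+\varepsilon)G^\varepsilon f
 +\frac{\varepsilon(1+\varepsilon)}2(w+G)^{\varepsilon-1}f^2.
\]
By Lemma~\ref{lem:CL}, the integral of the left side is nonpositive. Therefore
\begin{equation}\label{eq:linear-term}
 -2\int G^\varepsilon f\ge\varepsilon J,\qquad J:=\int(w+G)^{\varepsilon-1}f^2.
\end{equation}
Since $w+G\le1$, we have $\|f\|_2^2\le J$ and
\[
 \av\xi^4(w+G)^{1-\varepsilon}
 \le\bigl(\av\xi^6(w+G)\bigr)^{\frac45}\bigl(\av\xi^{-4}\bigr)^{\frac15}
 \le\av\xi^6(w+G)+\av\xi^{-4}.
\]
The Cauchy--Schwarz inequality and the moment bound thus give $M^2\le C_0J$,
with an absolute constant $C_0$.

For the second term in \eqref{eq:Phi-expansion}, we use $\int f=0$ and
$\int\xi f=0$. They imply that $\widehat f(\zeta)=\int e^{-i\zeta\cdot\xi}f\dd\xi$
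satisfies $|\widehat f(\zeta)|\le\frac12M|\zeta|^2$. Hence
\begin{equation}\label{eq:quadratic-term}
 \iint e^{-\tau|\xi-y|^2}f(\xi)f(y)\dd\xi\dd y
 =\int G_\tau|\widehat f|^2\dd\zeta
 \le\frac{M^2}4\int|\zeta|^4G_\tau\dd\zeta=8\tau^2M^2.
\end{equation}
As $\varepsilon(1-\varepsilon)\ge2\tau$, we deduce from
\eqref{eq:Phi-expansion}--\eqref{eq:quadratic-term} that
\[
 \Phi(\tau)\ge(2\tau-8C_0\tau^2)J\ge\tau J\gtrsim\tau\bigl(M^2+\|f\|_2^2\bigr),
 \qquad0<\tau\le\min\Bigl\{\frac1{16},\frac1{8C_0}\Bigr\}.
\]
Integrating against $\mathrm d\tau/\tau$ over this range and using
Lemma~\ref{lem:Phi}, we obtain \eqref{eq:coercivity}.

To prove \eqref{eq:tail}, we may assume $R\ge8$, so that
$\int_{|y|\le R/2}w\ge\frac12$ by the moment bound. Let
$R^{-2}\le\tau\le2R^{-2}$ and $\kappa(\xi,y)=(1-e^{-\tau|\xi-y|^2})^4$. Then
$\kappa\gtrsim1$ for $|\xi|>R$ and $|y|\le R/2$, while
$0\le\kappa\le\tau^4|\xi-y|^8$ everywhere. Expanding the fourth power and using
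$\Phi\ge0$, we obtain
\begin{align*}
 \int_{|\xi|>R}w&\lesssim\iint\kappa\,w(\xi)w(y)\dd\xi\dd y\\
 &=\iint\kappa\,G(\xi)G(y)\dd\xi\dd y
   +4\Phi(\tau)-6\Phi(2\tau)+4\Phi(3\tau)-\Phi(4\tau)\\
 &\lesssim R^{-8}+\Phi(\tau)+\Phi(3\tau).
\end{align*}
Integration against $\mathrm d\tau/\tau$ over $[R^{-2},2R^{-2}]$ gives
\eqref{eq:tail}, again by Lemma~\ref{lem:Phi}.
\end{proof}

\section{Center dynamics and the energy estimate}\label{sec:energy}
We now estimate the total deficit $\mathcal D=\sum_k\Gamma_k^2D_k$.

\begin{proposition}\label{prop:energy}
There is $h_*\in(0,d_*]$, depending only on the configuration, such that
\eqref{eq:bootstrap} implies
\begin{equation}\label{eq:energy-estimate}
 \mathcal D+|h|\lesssim\delta^2\qquad\text{on }(0,S].
\end{equation}
Consequently, for every $k$,
\begin{equation}\label{eq:profile-estimate}
 \|w_k-G\|_1+\|g_k\|_1+\|g_k\|_2\lesssim\delta\qquad\text{on }(0,S].
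\end{equation}
\end{proposition}

\subsection{Pair interactions}
\begin{lemma}\label{lem:pair}
Assume \eqref{eq:bootstrap}, and let $\Psi$ be $\log|\cdot|$ or a component
of $K$. For $j\ne k$,
\begin{gather}
 \left|\iint\Psi(X-Y)\rho_k(X)\rho_j(Y)\dd X\dd Y-\Psi(Z_k-Z_j)\right|
 \lesssim\delta\sqrt{\mathcal D}+\delta^2,\label{eq:pair}\\
 \int\rho_j\rho_k\dd X\lesssim\delta^2.\label{eq:overlap}
\end{gather}
\end{lemma}
\begin{proof}
Let $a=Z_k-Z_j$ and $Q(z)=\int w_k(z+y)w_j(y)\dd y$. The function $Q$ is a
probability density with zero first moments, and it would equal $G_2$ if both
profiles were $G$. We have
\begin{equation}\label{eq:Q}
 \int|z|^2|Q-G_2|\dd z\lesssim\sqrt{\mathcal D},\qquad Q(z)\lesssim|z|^{-6}.
\end{equation}
The first bound follows from \eqref{eq:coercivity} and
$|z|^2\le2\av{z+y}^2\av y^2$. For the second, one of $|y|$ and $|z+y|$ is at
least $|z|/2$. We use the sixth moment of the corresponding profile and bound
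the other by \eqref{eq:CL}. Since $\int\rho_j\rho_k=\delta^{-1}Q(-a/\sqrt\delta)$,
we obtain \eqref{eq:overlap}.

The difference in \eqref{eq:pair} equals $\int\mathcal R(\sqrt\delta\,z)Q(z)\dd z$,
where
\[
 \mathcal R(Y)=\Psi(a+Y)-\Psi(a)-Y\cdot\nabla\Psi(a).
\]
On $|Y|\le d_*$, this function is harmonic and $|\mathcal R(Y)|\lesssim|Y|^2$.
Its mean over each circle $|Y|=r\le d_*$ therefore vanishes, so we may
subtract the radial function $G_2$ from $Q$ on $\sqrt\delta|z|\le d_*$. By
\eqref{eq:Q}, this disc contributes $O(\delta\sqrt{\mathcal D})$, and its
complement contributes at most
\[
 C\delta^2\int_{|Y|>d_*}|\mathcal R(Y)|\,|Y|^{-6}\dd Y\lesssim\delta^2.
\]
Here we used $|\mathcal R(Y)|\lesssim|Y|+|a+Y|^{-1}$ for $|Y|>d_*$.
\end{proof}

\subsection{The energy identity}
\begin{lemma}\label{lem:energy}
Under \eqref{eq:bootstrap}, we have $\mathcal D\lesssim|h|+\delta^2$.
\end{lemma}
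\begin{proof}
The interaction energy in collapse coordinates is
\[
 \mathcal I(s)=-\frac1{2\pi}\sum_{j<k}\Gamma_j\Gamma_k
 \iint\log|X-Y|\,\rho_k(X)\rho_j(Y)\dd X\dd Y.
\]
Rescaling each term of $E(\sum_k\omega_k^\nu)$, we find
\[
 E(\omega^\nu(t))=\sum_k\Gamma_k^2\left(E(G)-\frac{\log(\nu t)}{8\pi}\right)
 -\mathcal D+\mathcal I-\frac{\log(1-t)}{4\pi}\sum_{j<k}\Gamma_j\Gamma_k,
\]
and the last term vanishes by \eqref{eq:circulations}. Testing \eqref{eq:NS}
against the stream function gives the energy identity
$\frac{\mathrm d}{\mathrm dt}E(\omega^\nu)=-\nu\|\omega^\nu\|_2^2$, that is,
$\frac{\mathrm d}{\mathrm ds}E(\omega^\nu)=-\nu\|W\|_2^2$. Since
$\nu\|\rho_k\|_2^2=\eta\|w_k\|_2^2$, it follows that
\begin{equation}\label{eq:key}
 (\mathcal D-\mathcal I)'
 =\eta\sum_k\Gamma_k^2\left(\|w_k\|_2^2-\frac1{8\pi}\right)
 +2\nu\sum_{j<k}\Gamma_j\Gamma_k\int\rho_j\rho_k
 \le C\delta^2\delta'.
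\end{equation}
Indeed, the first sum is nonpositive by \eqref{eq:CL}, and we bound the second
using \eqref{eq:overlap} and $\nu\le\delta'$.

Let $\mathcal I_0=-\frac1{2\pi}\sum_{j<k}\Gamma_j\Gamma_k\log|z_j^0-z_k^0|$.
By \eqref{eq:pair}, we have
$|\mathcal I-\mathcal I_0|\lesssim|h|+\delta\sqrt{\mathcal D}+\delta^2$.
The energy $E$ is continuous for the norm $\|\av\xi f\|_1+\|f\|_2$, so
\eqref{eq:initial} gives $\mathcal D\to0$ and $\mathcal I\to\mathcal I_0$ as
$s\to0$. Integrating \eqref{eq:key}, we obtain
\[
 \mathcal D\le\mathcal I-\mathcal I_0+C\delta^3
 \lesssim|h|+\delta\sqrt{\mathcal D}+\delta^2.
\]
Young's inequality absorbs the middle term.
\end{proof}

\subsection{Proof of the energy estimate}
\begin{proof}[Proof of Proposition~\ref{prop:energy}]
By \eqref{eq:rho}, we have $Z_k'=\int B\rho_k$. Since $K$ is odd,
$\int v^{\rho_k}\rho_k=0$, and \eqref{eq:pair} gives
$|Z'-\mathcal F(Z)|\lesssim\delta\sqrt{\mathcal D}+\delta^2$. Expanding
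$\mathcal F$ at $z^0$ and using Lemma~\ref{lem:energy}, we obtain
\[
 |h'-\mathscr Ah|\lesssim|h|^2+\delta|h|^{\frac12}+\delta^2.
\]
By Young's inequality, we can fix $h_*$ so small that
$|h'-\mathscr Ah|\le\frac1{4C_1}|h|+C\delta^2$. Since $h(0)=0$, Duhamel's
formula and \eqref{eq:semigroup} give
\[
 |h(s)|\le\int_0^se^{\frac54(s-\sigma)}
 \Bigl(\frac14|h(\sigma)|+C\delta(\sigma)^2\Bigr)\dd\sigma.
\]
By Gr\"onwall's lemma and \eqref{eq:delta},
\[
 |h(s)|\lesssim\int_0^se^{\frac32(s-\sigma)}\delta(\sigma)^2\dd\sigma
 \le\delta(s)^2\int_0^se^{-\frac12(s-\sigma)}\dd\sigma\le2\delta(s)^2.
\]
Lemma~\ref{lem:energy} now gives \eqref{eq:energy-estimate}. Estimate
\eqref{eq:profile-estimate} follows from \eqref{eq:coercivity} and \eqref{eq:g}.
\end{proof}

\section{The sixth-moment estimate}\label{sec:moment}
It remains to improve the last assumption in \eqref{eq:bootstrap}.

\begin{proposition}\label{prop:moment}
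If $\delta_*$ is sufficiently small, then \eqref{eq:bootstrap} implies
\[
 \max_k\int|\xi|^6w_k\dd\xi\le384+C\delta^{\frac14}\qquad\text{on }(0,S].
\]
\end{proposition}

\subsection{An adapted distance}
We fix $k$ and write $Y=X-z_k^0$. The point-vortex counterpart of $B$ is the
stationary field
\[
 B_0(X)=\sum_j\Gamma_jK(X-z_j^0)+\frac X2-\beta X^\perp.
\]
We construct a distance to $z_k^0$ whose growth rate along $B_0$ barely
exceeds the rate $\frac12$ of the dilation $X/2$, however strong the strain is.

\begin{lemma}\label{lem:distance}
There is a function $\Theta$, smooth on $\R^2\setminus\{z_k^0\}$ and constant
near each $z_j^0$ with $j\ne k$, such that
\[
 |Y|\lesssim\Theta\lesssim|Y|,\qquad|\nabla\Theta|+\Theta|\Delta\Theta|\lesssim1,
 \qquad B_0\cdot\nabla\Theta\le\tfrac8{15}\Theta
\]
away from the three points $z_j^0$.
\end{lemma}
\begin{proof}
Near $z_k^0$, the field $B_0-\Gamma_kK(Y)-Y/2$ is smooth and divergence free.
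It therefore agrees there with $\nabla^\perp\psi$ for some
$\psi\in C_c^\infty(\R^2)$. We set $r(X)=|Y|e^{2\pi\psi(X)/\Gamma_k}$, which is
comparable to $|Y|$. Near $z_k^0$,
\[
 B_0=\frac{\Gamma_k}{2\pi}\nabla^\perp\log r+\frac Y2,\qquad\text{so}\qquad
 B_0\cdot\nabla\log r=\frac Y2\cdot\nabla\log r=\frac12+O(|Y|).
\]
For large $|Y|$, we have $r=|Y|$ and $B_0\cdot\nabla\log r=\frac12+O(|Y|^{-1})$.
We can thus choose $L>1$ such that $L^{-1}<r(z_j^0)<L$ for $j\ne k$, and
$B_0\cdot\nabla\log r\le\frac8{15}$ wherever $r\notin[L^{-1},L]$.

Let $\chi:(0,\infty)\to[0,1]$ be smooth, equal to $0$ on $[L^{-1},L]$, and
equal to $1$ outside $[(2L)^{-1},2L]$. We define
\[
 \Theta(X)=\exp\int_1^{r(X)}\chi(u)\frac{\mathrm du}u,\qquad\text{so that}\qquad
 \nabla\Theta=\chi(r)\,\Theta\,\nabla\log r.
\]
Then $B_0\cdot\nabla\Theta\le\frac8{15}\Theta$, and $\Theta=1$ near the other
two vortices. Moreover, $\Theta/r$ is constant near $z_k^0$ and near infinity.
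Hence $\Theta/|Y|$ extends to a smooth positive function on $\R^2$ that is
constant outside a compact set. This gives the remaining bounds.
\end{proof}

\subsection{The outer moment}
\begin{lemma}\label{lem:outer}
There is a constant $A$ such that, for sufficiently small $\delta_*$,
\eqref{eq:bootstrap} implies
\[
 \int_{|\xi|>A\delta^{-1/4}}|\xi|^6w_k\dd\xi\lesssim\delta^{\frac12}.
\]
\end{lemma}
\begin{proof}
We set
\[
 \lambda(s,X)=\bigl(\Theta(X)-\delta^{\frac14}\bigr)_+,\qquad
 m(s)=\int\lambda^6\rho_k\dd X.
\]
Since $Y=\sqrt\delta\,\xi+h_k$ and $|h|\lesssim\delta^2$, there are constants
$c,A>0$ such that, for small $\delta_*$,
\begin{equation}\label{eq:lambda}
 \sqrt\delta\,|\xi|\,\mathbf1_{\{|\xi|>A\delta^{-1/4}\}}\lesssim\lambda
 \lesssim\sqrt\delta\,|\xi|\,\mathbf1_{\{|\xi|>c\delta^{-1/4}\}}.
\end{equation}
By the lower bound, it suffices to prove that $m\lesssim\delta^{\frac72}$.

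We first compare $B$ with $B_0$. The kernel $K$ belongs to $L^{\frac85}$ on the
unit disc and is bounded outside it. Using \eqref{eq:profile-estimate} and
$\|g_j\|_\infty\le1$, we obtain
\[
 \|v^{g_j}\|_\infty\lesssim\|g_j\|_1+\|g_j\|_{\frac83}
 \le\|g_j\|_1+\|g_j\|_2^{\frac34}\lesssim\delta^{\frac34}.
\]
We also have
$|v^{G_\delta}(x)-K(x)|=\frac1{2\pi|x|}e^{-|x|^2/(4\delta)}\lesssim\delta|x|^{-3}$.
Hence \eqref{eq:g} gives
\[
 |B-B_0|\lesssim\delta^{\frac14}+\delta\sum_j|X-z_j^0|^{-3}.
\]
Wherever $\lambda\nabla\Theta\ne0$, all three distances $|X-z_j^0|$ are
$\gtrsim\delta^{\frac14}$, and so $|B-B_0|\lesssim\delta^{\frac14}$.

Next, $\partial_s\lambda^6\le0$ because $\delta$ increases. On $\{\lambda>0\}$,
we have $\Theta=\lambda+\delta^{\frac14}$ and
$\Delta\lambda^6=30\lambda^4|\nabla\Theta|^2+6\lambda^5\Delta\Theta\lesssim\lambda^4$.
Lemma~\ref{lem:distance}, the identity $\nu=\eta\delta$, and Young's inequality
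therefore give
\begin{align*}
 (\partial_s+B\cdot\nabla+\nu\Delta)\lambda^6
 &\le\tfrac{16}5\lambda^6+C\delta^{\frac14}\lambda^5+C\eta\delta\lambda^4\\
 &\le(1+\eta)\bigl(\tfrac{13}4\lambda^6+C\delta^{\frac32}\mathbf1_{\{\lambda>0\}}\bigr).
\end{align*}
By \eqref{eq:lambda}, \eqref{eq:tail} with $R=c\delta^{-\frac14}$, and
\eqref{eq:energy-estimate}, we have $\int_{\{\lambda>0\}}\rho_k\lesssim\delta^2$.
Testing \eqref{eq:rho} against $\lambda^6$ and using $1+\eta=\delta'/\delta$,
we obtain
\[
 m'\le\frac{\delta'}\delta\Bigl(\frac{13}4m+C\delta^{\frac72}\Bigr),
 \qquad\text{that is,}\qquad
 \bigl(\delta^{-\frac{13}4}m\bigr)'\le C\delta^{-\frac34}\delta'.
\]
Finally, \eqref{eq:lambda} gives $m\lesssim\delta^{\frac72}\int|\xi|^8w_k$, so
$\delta^{-\frac{13}4}m\to0$ as $s\to0$ by \eqref{eq:initial}. Integrating from
$0$, we conclude that $m\lesssim\delta^{\frac72}$.
\end{proof}

\subsection{Proof of the moment estimate}
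\begin{proof}[Proof of Proposition~\ref{prop:moment}]
By \eqref{eq:tail} and Proposition~\ref{prop:energy}, for every $R>0$,
\[
 \int_{|\xi|>R}(w_k-G)\dd\xi\le C\bigl(\min\{\delta,R^{-8}\}+\delta^2\bigr).
\]
We multiply by $6R^5$ and integrate over $0<R<R_1:=A\delta^{-\frac14}$.
Splitting the integral of the minimum at $R=\delta^{-\frac18}$, we obtain
\[
 \int\min\{|\xi|,R_1\}^6(w_k-G)\dd\xi
 \le C\bigl(\delta^{\frac14}+\delta^2R_1^6\bigr)\le C\delta^{\frac14}.
\]
Thus $\int_{|\xi|\le R_1}|\xi|^6w_k\le384+C\delta^{\frac14}$, and
Lemma~\ref{lem:outer} bounds the rest of the integral.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\begin{proposition}\label{prop:continuation}
There is $\delta_*>0$, depending only on the configuration, such that, for
every $\nu>0$, estimates \eqref{eq:energy-estimate} and
\eqref{eq:profile-estimate} hold whenever $0<\delta(s)\le\delta_*$.
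\end{proposition}
\begin{proof}
We take $h_*$ from Proposition~\ref{prop:energy}. By
Propositions~\ref{prop:energy} and~\ref{prop:moment}, we can then choose
$\delta_*$ so small that \eqref{eq:bootstrap} on $[0,S]$ implies
\[
 |h|\le\frac{h_*}2,\qquad\max_k\int|\xi|^6w_k\dd\xi\le390\qquad\text{on }[0,S].
\]
These two quantities are continuous in $s$, with initial values $0$ and $384$.
Hence \eqref{eq:bootstrap} persists until $\delta(s)=\delta_*$, and
Proposition~\ref{prop:energy} applies on this whole interval.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Recall that $\delta=\nu t/(1-t)$. If $\delta\le\delta_*$, then \eqref{eq:main}
follows from \eqref{eq:reduction} and Proposition~\ref{prop:continuation}.
If $\delta>\delta_*$, the left side of \eqref{eq:main} is at most
$2\sum_k|\Gamma_k|\le2\delta_*^{-1}\delta\sum_k|\Gamma_k|$. Finally,
$\delta\le\nu^{1-\gamma}$ for $0<t\le1-\nu^\gamma$.
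\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:centers}]
The left side of \eqref{eq:main-centers} equals $\sqrt{1-t}\,\max_k|h_k(s)|$.
By Proposition~\ref{prop:continuation}, it is at most
$C\sqrt{1-t}\,\delta^2=C\nu^2t^2(1-t)^{-\frac32}$ when $\delta\le\delta_*$.
The last assertion follows from $1-t\ge\nu^\gamma$.
\end{proof}

\end{document}
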